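\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The difference property for Baire class one]{Extensions of Polish groups and the difference property for functions of Baire class one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that the functions of Baire class one have the difference property of de Bruijn: if $x\mapsto f(x+h)-f(x)$ is of Baire class one for every $h\in\R$, then $f$ is the sum of a function of Baire class one and an additive function. This was known assuming an atomlessly measurable cardinal, while for every higher Baire class the statement fails under the Continuum Hypothesis. More generally, for a Polish group $G$ and an abelian Polish group $A$, we identify the obstruction to the difference property for functions $G\to A$ with the group of Polish central extensions of $G$ by $A$ that split as extensions of abstract groups. In particular, real-valued functions of Baire class one have the difference property of every order on all locally compact abelian Polish groups. They have the difference property on a connected Lie group precisely when its commutator subgroup is closed, and on a separable Banach space precisely when it is a $K$-space.
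\end{abstract}

\maketitle

\section{Introduction}

The study of a function through the regularity of its differences goes back to de Bruijn \cite{dB51}. Confirming a conjecture of Erd\H{o}s, he showed that if $f:\R\to\R$ is such that
\[
\Delta_hf(x):=f(x+h)-f(x)
\]
is continuous in $x$ for every $h$, then $f$ is the sum of a continuous function and an additive function. A class of functions is said to have the \emph{difference property} when the same statement holds with that class in place of the continuous functions. Early work on this notion, which also treats locally compact groups and differences of higher order, includes that of de Bruijn \cite{dB52}, Kemperman \cite{Kem}, and Carroll \cite{Car}. Later contributions are due to Laczkovich \cite{Lac80,Lac99}, Balcerzak--Kotlicka--Wojdowski \cite{BKW}, Filip\'ow--Rec{\l}aw \cite{FR}, M\'atrai \cite{Mat}, and Fujita--M\'atrai \cite{FM}; see the survey \cite{Lac02}. A recurring problem in these works is to decide which classes defined by a measurability condition have the difference property.

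The first difficulty that one meets is set-theoretic. Under the Continuum Hypothesis, Sierpi\'nski \cite{Sie} constructed a nonmeasurable set $S\subseteq\R$ that differs from each of its translates by a countable set. The indicator function of $S$ has differences of Baire class two, but it is not the sum of a measurable function and an additive function. One can respond by weakening the conclusion. Laczkovich \cite{Lac80} did so for measurable functions and M\'atrai \cite{Mat} for functions with the Baire property, allowing a third summand whose differences vanish off a null or a meager set, respectively. One can also strengthen the axioms. Fujita and M\'atrai \cite{FM} proved that all the Baire classes have the difference property if there exists an atomlessly measurable cardinal. Thus the answer for Baire class zero is de Bruijn's theorem, and the answer for each Baire class $\alpha\geq2$ depends on the axioms. This leaves Baire class one, to which Sierpi\'nski's example does not apply. The conditional theorem of \cite{FM} is the best result known to us in this case, and as far as we know the problem has remained open in ZFC.

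In this paper we solve it: \emph{the functions of Baire class one have the difference property} (Theorem \ref{Theorem:line}), with no additional hypothesis. We also prove that they have the difference property of every order on every locally compact abelian Polish group (Theorem \ref{Theorem:higher}).

A second difficulty is algebraic, and it becomes visible when the real line is replaced by other groups. The double difference $f(x+y)-f(x)-f(y)$ is a $2$-cocycle, and correcting $f$ by an additive function amounts to splitting a group extension. Cocycles that are jointly Borel are the subject of Moore's measurable cohomology \cite{Moo}. Our hypothesis, however, concerns one variable at a time, and in Sierpi\'nski's example the cocycle is separately Borel without being jointly measurable. Our main observation is that separate membership in the \emph{first} Baire class is enough to produce an extension of Polish groups. This leads to a complete description of the obstruction. For an arbitrary Polish group $G$ and abelian Polish group $A$, consider the functions $G\to A$ whose left and right differences are of Baire class one. Modulo functions of Baire class one and homomorphisms, they form a group isomorphic to the group of Polish central extensions of $G$ by $A$ that split algebraically (Theorem \ref{Theorem:obstruction}).

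The obstruction can be nonzero even for $A=\R$. We show that it vanishes for a connected Lie group if and only if the commutator subgroup is closed, and for a separable Banach space if and only if it is a $K$-space. Both characterizations hold for continuous functions as well. Thus de Bruijn's theorem is true on $\ell_2$ and $c_0$, but false on $\ell_1$ and on a nilpotent Lie group of dimension four.

Throughout the paper we work in ZFC, and homomorphisms are not assumed to be continuous unless this is stated. There are four sections after this introduction. Section \ref{Section:preliminaries} collects the facts that we need about Baire class one functions and Polish groups. In Section \ref{Section:extensions} we attach a Polish extension to a function with differences of Baire class one, and identify the obstruction group. Section \ref{Section:classes} contains the solution for the real line, together with the results for other classes of groups. Lastly, in Section \ref{Section:higher} we treat differences of higher order.

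\section{Baire class one functions and Polish groups}\label{Section:preliminaries}

This section fixes our terminology. General references are \cite{Kec} for descriptive set theory and \cite{HR} for topological groups.

\subsection{Functions of Baire class one}

A function $u:X\to Y$ between Polish spaces is of \emph{Baire class one} if the preimage of every open set is $F_\sigma$. For $Y=\R$, this says that $u$ is a pointwise limit of continuous functions \cite[Theorem 24.10]{Kec}. The class is stable under forming pairs of functions, and under composition on either side with continuous functions. In particular, pointwise products and inverses of Baire class one functions into a Polish group are of Baire class one.

\begin{lemma}[Baire]\label{Lemma:Baire}
Let $u:X\to Y$ be a function between Polish spaces, and fix a compatible metric on $Y$. The following assertions are equivalent:
\begin{enumerate}
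\item $u$ is of Baire class one;
\item $u|_P$ has a point of continuity for every nonempty closed $P\subseteq X$;
\item for every nonempty closed $P\subseteq X$ and $\eps>0$, there is an open set $U$ meeting $P$ such that $u(P\cap U)$ has diameter at most $\eps$.
\end{enumerate}
When these hold, the points of continuity of $u$ form a comeager set.
\end{lemma}

\begin{proof}
The equivalence of (1) and (2) and the last assertion are \cite[Theorems 24.14 and 24.15]{Kec}. Clearly (2) implies (3). Assume (3), and apply it to the closures of the nonempty relatively open subsets of $P$. This shows that, for every $\eps>0$, the oscillation of $u|_P$ is at most $\eps$ on a dense open subset of $P$. Now (2) follows from the Baire Category Theorem.
\end{proof}

For a nonempty open set $V$, we write $\forall^*w\in V$ to mean ``for all $w$ in a comeager subset of $V$''. By considering the points of continuity one obtains the following.

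\begin{corollary}\label{Corollary:dense}
Suppose that $u:X\to Y$ is of Baire class one, $V\subseteq X$ is nonempty and open, and $F\subseteq Y$ is closed. If $u$ maps a dense subset of $V$ into $F$, then $\forall^*w\in V$, $u(w)\in F$.
\end{corollary}

\subsection{Polish groups}

Every Borel homomorphism between Polish groups is continuous \cite[Theorem 9.10]{Kec}. The same then holds for a homomorphism with analytic graph \cite[Theorem 14.12]{Kec}. A continuous surjective homomorphism between Polish groups is open. The next lemma is well known.

\begin{lemma}\label{Lemma:three-space}
Let $E$ be a first countable Hausdorff topological group, and let $\pi:E\to G$ be a continuous open homomorphism onto a Polish group. If the kernel $A$ of $\pi$ is central and Polish, then $E$ is Polish.
\end{lemma}

\begin{proof}
The group $E$ has a compatible left-invariant metric. If $N$ is an identity neighborhood, then countably many left translates of $\pi(N)$ cover $G$, and countably many translates of $N\cap A$ cover $A$. Hence countably many left translates of $NN$ cover $E$, and $E$ is separable.

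The completion $\hat E$ of $E$ for the two-sided uniformity is a Polish group. The subgroup $A$ is closed in $\hat E$, being Polish, and $\pi$ extends to a continuous homomorphism $\hat\pi:\hat E\to G$. Suppose that $\hat\pi(z)=1$, and choose $z_n\in E$ converging to $z$. As $\pi$ is open, there are $w_n\to1$ in $E$ with $\pi(w_n)=\pi(z_n)$. Then $w_n^{-1}z_n\in A$ converges to $z$, so $z\in A$. Thus $\ker\hat\pi\subseteq E$ and $\hat\pi(E)=G$, whence $E=\hat E$.
\end{proof}

\subsection{Central extensions}

From now on, $G$ is a Polish group, written multiplicatively unless it is abelian, and $A$ is an abelian Polish group. We fix a compatible invariant metric on $A$, and let $|a|$ be the distance from $a$ to $0$.

A \emph{central extension} of $G$ by $A$ is an exact sequence
\[
0\to A\to E\overset{\pi}{\to}G\to1
\]
of Polish groups and continuous homomorphisms in which the image of $A$ is central. We identify $A$ with this closed subgroup of $E$. A \emph{section} is a right inverse of $\pi$, and a \emph{retraction} is a homomorphism $E\to A$ that is the identity on $A$. The extension \emph{splits} if it has a section that is a continuous homomorphism or, equivalently, a continuous retraction. It is \emph{algebraically split} if the same holds without the requirement of continuity. The equivalence classes of central extensions form an abelian group under Baer sum, whose zero is the class of the split extensions.

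\begin{definition}
We let $\Obs(G,A)$ be the group of equivalence classes of algebraically split central extensions of $G$ by $A$.
\end{definition}

Notice that an algebraically split central extension of an abelian group is abelian.

\begin{lemma}\label{Lemma:section}
Every central extension of $G$ by $A$ has a section of Baire class one. If $A$ is a Banach space, then it has a continuous section.
\end{lemma}

\begin{proof}
The fibers of $\pi$ are closed and nonempty. For every open $N\subseteq E$, the set of $x\in G$ whose fiber meets $N$ is $\pi(N)$, which is open and hence $F_\sigma$. The selection theorem of Kuratowski and Ryll-Nardzewski \cite{KRN}, applied to the algebra of sets that are both $F_\sigma$ and $G_\delta$, gives a section for which preimages of open sets are $F_\sigma$.

The second assertion is a theorem of Michael \cite[Section 7]{Mic}: the quotient map of a metrizable group by a closed subgroup isomorphic to the additive group of a Banach space has a continuous right inverse.
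\end{proof}

\section{Differences and extensions}\label{Section:extensions}

In this section we show that a function with differences of Baire class one is the same thing as a Baire class one section of an algebraically split central extension.

\subsection{The difference property}

The \emph{left} and \emph{right differences} of $f:G\to A$ with step $h\in G$ are
\[
L_hf(x):=f(hx)-f(x)\quad\text{and}\quad R_hf(x):=f(xh)-f(x).
\]
Expanding the definitions gives, for all $t,t',g,h,w\in G$,
\begin{align}
L_{tt'}f(w)&=L_tf(t'w)+L_{t'}f(w),\label{Equation:product}\\
L_tf(wh)-L_tf(w)&=R_hf(tw)-R_hf(w),\label{Equation:swap}\\
L_{gtg^{-1}}f(gw)-L_tf(w)&=L_gf(tw)-L_gf(w).\label{Equation:conjugate}
\end{align}

\begin{definition}
Let $\B_0(G,A)$ and $\B_1(G,A)$ be the groups of continuous and of Baire class one functions $G\to A$, and let $\Hom(G^\delta,A)$ be the group of all homomorphisms $G\to A$. For $i\in\{0,1\}$, let $\D_i(G,A)$ be the group of functions $f:G\to A$ such that $L_hf$ and $R_hf$ belong to $\B_i(G,A)$ for every $h\in G$. The pair $(G,A)$ has the \emph{difference property for $\B_i$} if
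\[
\D_i(G,A)=\B_i(G,A)+\Hom(G^\delta,A).
\]
\end{definition}

The inclusion from right to left always holds. For $G=A=\R$ this is de Bruijn's notion.

\subsection{Generic values of differences}

Fix $f\in\D_1(G,A)$. The following lemma is the heart of the argument. We apply the Baire Category Theorem to sets of steps about whose descriptive complexity we know nothing, and then exchange the roles of the step and the variable.

\begin{lemma}\label{Lemma:key}
Let $P\subseteq G$ be nonempty and closed, and let $\eps>0$. Then there are an open set $U$ meeting $P$ and a nonempty open set $V\subseteq G$ such that, for all $x,y\in P\cap U$,
\begin{equation}\label{Equation:key}
\forall^*w\in V,\quad\bigl|L_{xy^{-1}}f(w)-(f(x)-f(y))\bigr|\leq\eps.
\end{equation}
\end{lemma}

\begin{proof}
Let $(U_n)$ enumerate the members of a countable basis of $G$ that meet $P$. Let $H_n$ be the set of $h\in G$ such that $R_hf(P\cap U_n)$ has diameter at most $\eps$. By Lemma \ref{Lemma:Baire}, the sets $H_n$ cover $G$. Hence there are $n$ and a nonempty open set $O$ such that $H_n\cap O$ is dense in $O$.

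Let $x,y\in P\cap U_n$, and put $t:=xy^{-1}$. By \eqref{Equation:swap} with $w=y$, for every $h\in H_n$ we have
\[
\bigl|L_tf(yh)-(f(x)-f(y))\bigr|=|R_hf(x)-R_hf(y)|\leq\eps.
\]
So $|L_tf(w)-(f(x)-f(y))|\leq\eps$ for all $w$ in a dense subset of $yO$. Since $L_tf$ is of Baire class one, Corollary \ref{Corollary:dense} shows that this holds for all $w$ in a comeager subset of $yO$.

It remains to remove the dependence of the open set on $y$. Pick $x_1\in P\cap U_n$ and $h_1\in O$. Choose open neighborhoods $U\subseteq U_n$ of $x_1$ and $V$ of $x_1h_1$ with $U^{-1}V\subseteq O$. Then $V\subseteq yO$ for every $y\in U$, and \eqref{Equation:key} follows.
\end{proof}

Given a function $\lambda:G\to A$, an \emph{$\eps$-pair} for $\lambda$ is a pair $(T,V)$, consisting of an identity neighborhood $T$ and a nonempty open set $V$, such that
\[
\forall t\in T,\ \forall^*w\in V,\quad|L_tf(w)-\lambda(t)|\leq\eps.
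\]
This property is preserved when $T$ and $V$ are made smaller.

\begin{lemma}\label{Lemma:lambda}
There is a function $\lambda:G\to A$ with $\lambda(1)=0$ such that, for every $\eps>0$ and every nonempty open $W\subseteq G$, there is an $\eps$-pair $(T,V)$ for $\lambda$ with $V\subseteq W$.
\end{lemma}

\begin{proof}
For $k\in\mathbb{N}$, let $O_k$ be the union of the open sets $U$ for which there is a nonempty open $V$ such that \eqref{Equation:key} holds with $\eps=2^{-k}$ for all $x,y\in U$. Lemma \ref{Lemma:key}, applied to closures of nonempty open sets, shows that $O_k$ is dense. Choose $x_0\in\bigcap_kO_k$, and define
\[
\lambda(t):=f(tx_0)-f(x_0).
\]
If $U$ and $V$ witness that $x_0\in O_k$, then taking $x=tx_0$ and $y=x_0$ in \eqref{Equation:key} shows that $(Ux_0^{-1},V)$ is a $2^{-k}$-pair. So $\eps$-pairs exist for every $\eps>0$.

Now let $\eps$ and $W$ be given, and let $(T,V)$ be an $\eps/2$-pair. Choose $h\in G$ such that $V\cap Wh^{-1}$ is nonempty, and a point $w_0$ of this set at which $R_hf$ is continuous. There are an open neighborhood $V_1\subseteq V\cap Wh^{-1}$ of $w_0$ and an identity neighborhood $T_1\subseteq T$ such that
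\[
|R_hf(tw)-R_hf(w)|\leq\eps/2\qquad(t\in T_1,\ w\in V_1).
\]
By \eqref{Equation:swap}, $(T_1,V_1h)$ is an $\eps$-pair, and $V_1h\subseteq W$.
\end{proof}

\begin{lemma}\label{Lemma:quasi}
Let $\lambda$ be as in Lemma \ref{Lemma:lambda}. Then:
\begin{enumerate}
\item $\lambda(tt')-\lambda(t)-\lambda(t')\to0$ as $(t,t')\to(1,1)$;
\item for every $g\in G$, $\lambda(gtg^{-1})-\lambda(t)\to0$ as $t\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps>0$ and an $\eps$-pair $(T,V)$.

(1) Choose an identity neighborhood $T'$ and a nonempty open set $V'$ with $T'T'\subseteq T$ and $T'V'\subseteq V$. Let $t,t'\in T'$. For all $w$ in a comeager subset of $V'$, the elements $L_{tt'}f(w)$, $L_tf(t'w)$, and $L_{t'}f(w)$ are within $\eps$ of $\lambda(tt')$, $\lambda(t)$, and $\lambda(t')$, respectively. By \eqref{Equation:product}, $|\lambda(tt')-\lambda(t)-\lambda(t')|\leq3\eps$.

(2) Let $(T',V')$ be an $\eps$-pair with $V'\subseteq gV$. The function $L_gf$ has a point of continuity in $g^{-1}V'$. Hence there are a nonempty open $V''\subseteq g^{-1}V'$ and an identity neighborhood $T''\subseteq T\cap g^{-1}T'g$ such that
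\[
|L_gf(tw)-L_gf(w)|\leq\eps\qquad(t\in T'',\ w\in V'').
\]
Let $t\in T''$. For all $w$ in a comeager subset of $V''$, the elements $L_{gtg^{-1}}f(gw)$ and $L_tf(w)$ are within $\eps$ of $\lambda(gtg^{-1})$ and $\lambda(t)$, respectively. By \eqref{Equation:conjugate}, $|\lambda(gtg^{-1})-\lambda(t)|\leq3\eps$.
\end{proof}

\subsection{The extension associated with a function}

A function $\lambda$ with $\lambda(1)=0$ satisfying Lemma \ref{Lemma:quasi}(1) is a \emph{quasi-homomorphism} in the sense of Cabello S\'anchez \cite{CS}. The way in which we use it to define a topology is taken from that paper, and originates in the construction of twisted sums from quasi-linear maps \cite{Kal,Rib}.

\begin{proposition}\label{Proposition:topology}
Let $f\in\D_1(G,A)$. There is a unique Polish group topology on the abstract direct product $G\times A$ such that:
\begin{enumerate}
\item the inclusion of $A$ and the projection $\pi$ onto $G$ are continuous;
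\item the section $s_f:x\mapsto(x,f(x))$ is of Baire class one.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda$ be as in Lemma \ref{Lemma:lambda}. For an identity neighborhood $T$ of $G$ and $\eps>0$, set
\[
N(T,\eps):=\{(t,a):t\in T,\ |a-\lambda(t)|\leq\eps\}.
\]
These sets form a filter base. Let $N$ be one of them. By Lemma \ref{Lemma:quasi}(1), there is another one, $N'$, with $N'N'\subseteq N$. Taking $t'=t^{-1}$ in the same lemma gives $\lambda(t)+\lambda(t^{-1})\to0$, so we can also arrange that $(N')^{-1}\subseteq N$. By Lemma \ref{Lemma:quasi}(2), for every $z\in G\times A$ we can arrange that $zN'z^{-1}\subseteq N$. Therefore the sets $N(T,\eps)$ are a basis of identity neighborhoods for a group topology. Let $E$ be the resulting topological group.

The topology is first countable, and it is Hausdorff because $\lambda(1)=0$. We have $\pi(N(T,\eps))=T$, while $N(T,\eps)\cap A$ is the closed ball of radius $\eps$. So $\pi$ is continuous and open, and $A$ carries its original topology. By Lemma \ref{Lemma:three-space}, $E$ is Polish.

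To prove (2), we verify Lemma \ref{Lemma:Baire}(3) for a compatible right-invariant metric on $E$. Let $P\subseteq G$ be nonempty and closed, and let $T$ and $\eps$ be given. It suffices to find an open set $U$ meeting $P$ such that
\[
s_f(x)s_f(y)^{-1}=(xy^{-1},f(x)-f(y))\in N(T,2\eps)\qquad(x,y\in P\cap U).
\]
Take $U$ and $V$ from Lemma \ref{Lemma:key}, and then an $\eps$-pair $(T',V')$ with $T'\subseteq T$ and $V'\subseteq V$. Shrinking $U$ around a point of $P$, we may assume that $UU^{-1}\subseteq T'$. Let $x,y\in P\cap U$. For all $w$ in a comeager subset of $V'$, the element $L_{xy^{-1}}f(w)$ is within $\eps$ of both $f(x)-f(y)$ and $\lambda(xy^{-1})$. This gives the required membership.

Finally, suppose that $\tau$ and $\tau'$ are Polish group topologies satisfying (1) and (2). The function $r(z):=s_f(\pi(z))^{-1}z$ takes values in $A$ and is $\tau$-Borel. As $z=s_f(\pi(z))\,r(z)$, the identity map is Borel from $\tau$ to $\tau'$, and hence continuous. By symmetry, $\tau=\tau'$.
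\end{proof}

We denote by $E_f$ the algebraically split central extension of $G$ by $A$ given by Proposition \ref{Proposition:topology}.

\subsection{The obstruction group}

\begin{theorem}\label{Theorem:obstruction}
For every Polish group $G$ and abelian Polish group $A$, the assignment $f\mapsto E_f$ induces an isomorphism
\[
\frac{\D_1(G,A)}{\B_1(G,A)+\Hom(G^\delta,A)}\cong\Obs(G,A).
\]
It also induces an injective homomorphism
\[
\frac{\D_0(G,A)}{\B_0(G,A)+\Hom(G^\delta,A)}\to\Obs(G,A),
\]
which is an isomorphism when $A$ is a Banach space.
\end{theorem}

\begin{proof}
The Baer sum of $E_f$ and $E_{f'}$ is the group $G\times A$, with the quotient topology for the homomorphism
\[
E_f\times_GE_{f'}\to G\times A,\qquad((x,a),(x,a'))\mapsto(x,a+a').
\]
The composition of $(s_f,s_{f'})$ with this homomorphism is $s_{f+f'}$, which is therefore of Baire class one. By uniqueness in Proposition \ref{Proposition:topology}, the Baer sum is $E_{f+f'}$. So our assignment is a homomorphism.

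Suppose that $E_f$ splits. A continuous homomorphic section has the form $\sigma(x)=(x,\phi(x))$ with $\phi\in\Hom(G^\delta,A)$. Then
\[
s_f(x)\sigma(x)^{-1}=(1,f(x)-\phi(x)),
\]
so $f-\phi$ is of Baire class one. Conversely, suppose that $\phi$ is a homomorphism and $f-\phi$ is of Baire class one. Transport the product topology along the automorphism $(x,a)\mapsto(x,a+\phi(x))$ of $G\times A$. The result satisfies both conditions of Proposition \ref{Proposition:topology}, so $E_f$ splits. This identifies the kernel.

Next, let $E$ be an algebraically split central extension. As an abstract extension we may identify it with $G\times A$. By Lemma \ref{Lemma:section} it has a section $s(x)=(x,f(x))$ of Baire class one. For $h\in G$ we have
\begin{equation}\label{Equation:section}
\begin{aligned}
(1,L_hf(x))&=s(hx)\,s(x)^{-1}(h,0)^{-1},\\
(1,R_hf(x))&=(h,0)^{-1}s(x)^{-1}s(xh).
\end{aligned}
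\end{equation}
The right-hand sides are of Baire class one in $x$. Hence $f\in\D_1(G,A)$, and $E=E_f$ by uniqueness. This proves the first assertion.

Suppose now that $f\in\D_0(G,A)$ and that $E_f$ splits. Write $f=g+\phi$, with $g$ of Baire class one and $\phi$ a homomorphism. Then $g$ is continuous at some point $x_0$, and $L_hg$ is continuous for every $h$. Since $g(hx)=g(x)+L_hg(x)$, the function $g$ is continuous at every point $hx_0$, that is, everywhere. This gives injectivity of the second map. If $A$ is a Banach space, the section $s$ above can be chosen continuous, and then $f\in\D_0(G,A)$ by \eqref{Equation:section}.
\end{proof}

\section{The difference property in classes of Polish groups}\label{Section:classes}

We now compute the obstruction group in several cases.

\subsection{Groups with the difference property}

The results of this section are summarized in the following theorem. For continuous functions on compact and on locally compact abelian groups they are essentially classical; see \cite{dB51,Kem,Car,Lac02}.

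\begin{theorem}\label{Theorem:summary}
The pair $(G,A)$ has the difference property for $\B_1$ and for $\B_0$ in each of the following cases:
\begin{enumerate}
\item $G=\R^d$ and $A$ is locally compact;
\item $G$ is compact and $A$ is a separable Banach space;
\item $G$ is locally compact, its commutator subgroup is closed, and $A$ is a separable Banach space;
\item $G$ is equal to its commutator subgroup.
\end{enumerate}
When $A=\R$, each of the two properties holds for a connected Lie group if and only if its commutator subgroup is closed, and for a separable Banach space if and only if it is a $K$-space.
\end{theorem}

In view of Theorem \ref{Theorem:obstruction}, this follows from Lemmas \ref{Lemma:vector} and \ref{Lemma:Banach-values}, Corollary \ref{Corollary:commutator}, and Propositions \ref{Proposition:Lie} and \ref{Proposition:K-space} below.

\subsection{The real line}

\begin{lemma}\label{Lemma:vector}
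If $A$ is locally compact, then $\Obs(\R^d,A)=0$.
\end{lemma}

\begin{proof}
An algebraically split central extension $E$ of $\R^d$ by $A$ is abelian, and it is locally compact by \cite[Theorem 5.25]{HR}. Vector groups are projective among locally compact abelian groups, meaning that every continuous open homomorphism from such a group onto $\R^d$ has a continuous homomorphic right inverse \cite{Mos}; see also \cite[Proposition 4.1]{Lup}. So $E$ splits.
\end{proof}

Together with Theorem \ref{Theorem:obstruction}, the case $d=1$ and $A=\R$ gives our main result.

\begin{theorem}\label{Theorem:line}
Let $f:\R\to\R$ be such that $\Delta_hf$ is of Baire class one for every $h\in\R$. Then $f=g+\phi$, where $g$ is of Baire class one and $\phi$ is additive.
\end{theorem}

\begin{corollary}
Let $S\subseteq\R^d$. If the symmetric difference of $S$ and $S+h$ is both $F_\sigma$ and $G_\delta$ for every $h\in\R^d$, then $S$ is both $F_\sigma$ and $G_\delta$.
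\end{corollary}

\begin{proof}
Apply Theorem \ref{Theorem:obstruction} and Lemma \ref{Lemma:vector} to the indicator function of $S$, with values in $\Z/2\Z$. There is no nonzero homomorphism $\R^d\to\Z/2\Z$.
\end{proof}

The decomposition in Theorem \ref{Theorem:line} also respects the oscillation rank; see \cite{KL}. For $g:\R\to\R$ and $\eps>0$, set $P^0(g,\eps):=\R$. Let $P^{\xi+1}(g,\eps)$ consist of the points of $P^\xi(g,\eps)$ at which the restriction of $g$ to this set has oscillation at least $\eps$, and take intersections at limit ordinals. One says that $g$ has \emph{rank at most $\alpha$} if $P^\alpha(g,\eps)$ is empty for all $\eps>0$. Such a function is of Baire class one by Lemma \ref{Lemma:Baire}, and rank at most $1$ means continuous.

\begin{corollary}
For every countable ordinal $\alpha\geq1$, the functions $\R\to\R$ of rank at most $\alpha$ have the difference property.
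\end{corollary}

\begin{proof}
Suppose that all the differences of $f$ have rank at most $\alpha$, and write $f=g+\phi$ as in Theorem \ref{Theorem:line}. The differences of $g$ then have rank at most $\alpha$ as well. Fix $x\in\R$ and $\eps>0$. Choose $h$ such that $g$ is continuous at $x+h$, and an open neighborhood $U$ of $x$ such that $g(U+h)$ has diameter at most $\eps/2$. Since $g=g(\cdot+h)-\Delta_hg$, induction on $\xi$ gives
\[
P^\xi(g,\eps)\cap U\subseteq P^\xi(\Delta_hg,\eps/2).
\]
Hence $x\notin P^\alpha(g,\eps)$.
\end{proof}

\subsection{Locally compact groups}

\begin{lemma}\label{Lemma:Banach-values}
Let $A$ be a separable Banach space. If $G$ is compact, or locally compact and abelian, then $\Obs(G,A)=0$.
\end{lemma}

\begin{proof}
Suppose first that $G$ is compact, and let $E$ be any central extension of $G$ by $A$. Choose a continuous section $s$, and put $c(x,y):=s(x)s(y)s(xy)^{-1}\in A$. Integrating the identity
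\[
c(x,y)+c(xy,z)=c(y,z)+c(x,yz)
\]
in $z$ against the Haar probability measure gives $c(x,y)=b(x)+b(y)-b(xy)$, where $b(x):=\int c(x,z)\,dz$ is continuous. So $x\mapsto s(x)b(x)^{-1}$ is a continuous homomorphic section.

Suppose now that $G$ is locally compact and abelian, and let $E$ be an abelian extension of $G$ by $A$. There is an open subgroup $G_0=\R^d\times C$ of $G$ with $C$ compact \cite[Theorem 24.30]{HR}. Put $E_0:=\pi^{-1}(G_0)$, and lift the free group $\Z^d\subseteq G_0$ to a subgroup $\Gamma$ of $E_0$. This subgroup is discrete, and $E_0/\Gamma$ is an extension of the compact group $G_0/\Z^d$ by $A$. The first case gives a continuous retraction $E_0\to E_0/\Gamma\to A$. As $A$ is divisible, it extends to a homomorphism $E\to A$, which is continuous because $E_0$ is open.
\end{proof}

\begin{lemma}\label{Lemma:commutator}
Suppose that $[G,G]$ is closed in $G$. If $\Obs(G/[G,G],A)=0$, then $\Obs(G,A)=0$.
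\end{lemma}

\begin{proof}
Let $E$ be an algebraically split central extension, identified with $G\times A$ as an abstract group. Then $[E,E]=[G,G]\times\{0\}$, and this is an analytic subset of $E$. So the homomorphism $\sigma:[G,G]\to E$, $x\mapsto(x,0)$, has analytic graph, and is continuous. It follows that
\[
[E,E]=\{z\in\pi^{-1}([G,G]):\sigma(\pi(z))=z\}
\]
is closed. Thus $E/[E,E]$ is an algebraically split Polish extension of $G/[G,G]$ by $A$. By hypothesis it has a continuous retraction, which induces a continuous retraction of $E$.
\end{proof}

\begin{corollary}\label{Corollary:commutator}
We have $\Obs(G,A)=0$ in cases (3) and (4) of Theorem \ref{Theorem:summary}.
\end{corollary}

\begin{remark}
It is not enough to assume that $G$ and $A$ are both locally compact and abelian. Give $\mathbb{Q}$ the discrete topology, and let $\phi:\R\to\mathbb{Q}$ be additive with $\phi(1)=1$. Define $f:\R/\Z\to\mathbb{Q}$ by $f(x+\Z):=\phi(x)$ for $0\leq x<1$. Its differences are step functions. If $f-\psi$ were Borel for a homomorphism $\psi$, then $x\mapsto\phi(x)-\psi(x+\Z)$ would be a Borel homomorphism $\R\to\mathbb{Q}$ taking the value $1$ at $1$. This is impossible.
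\end{remark}

\subsection{Lie groups}

Let $G$ be a connected Lie group, and let $p:\tilde G\to G$ be its universal cover. The kernel $\Gamma$ of $p$ is discrete, central, and finitely generated. The commutator subgroup of $\tilde G$ is closed, and the quotient $Q$ is a vector group \cite[Section 3.18]{Var}. Let $q:\tilde G\to Q$ be the quotient map, and set $\Lambda:=q(\Gamma)$.

The obstruction comes from homomorphisms $\Lambda\to\R$ that do not extend continuously to $Q$. Lupini \cite[Section 6.3]{Lup} uses the same failure of extension, for the subgroup $\Z+\alpha\Z$ of $\R$, to show that the left heart of the category of locally compact Polish abelian groups has no nonzero injective objects.

\begin{proposition}\label{Proposition:Lie}
With the notation above,
\[
\Obs(G,\R)\cong\frac{\Hom(\Lambda,\R)}{\{\chi|_\Lambda:\chi\text{ is a linear functional on }Q\}}.
\]
This group vanishes if and only if $[G,G]$ is closed.
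\end{proposition}

\begin{proof}
For $\theta\in\Hom(\Gamma,\R)$, consider the pushout
\[
E_\theta:=(\tilde G\times\R)/\{(\gamma,-\theta(\gamma)):\gamma\in\Gamma\}.
\]
It is a central extension of $G$ by $\R$, whose class depends additively on $\theta$. Its retractions are induced by the maps $(x,r)\mapsto\chi(x)+r$, where $\chi:\tilde G\to\R$ is a homomorphism extending $\theta$. Such a retraction is continuous exactly when $\chi$ is. Every such $\chi$ factors through $Q$, and $\R$ is divisible. Therefore $E_\theta$ is algebraically split if and only if $\theta$ factors through $\Lambda$. It splits if and only if, in addition, the induced homomorphism on $\Lambda$ extends to a linear functional on $Q$.

Let now $E$ be any algebraically split central extension of $G$ by $\R$. Its pullback to $\tilde G$ is algebraically split, and so it splits by Corollary \ref{Corollary:commutator}. We obtain a continuous homomorphism $\sigma:\tilde G\to E$ with $\pi\sigma=p$. Put $\theta:=\sigma|_\Gamma\in\Hom(\Gamma,\R)$. Then $(x,r)\mapsto\sigma(x)r$ induces an equivalence $E_\theta\to E$. This proves the formula.

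The group $\Lambda$ is free abelian of finite rank. The quotient in the formula vanishes exactly when a basis of $\Lambda$ is linearly independent over $\R$. This happens exactly when $\Lambda$ is discrete or, equivalently, closed. Since $p^{-1}([G,G])=q^{-1}(\Lambda)$, the latter is equivalent to $[G,G]$ being closed.
\end{proof}

For an example, let $H$ be the three-dimensional Heisenberg group. The center of $H\times\R$ is $\R^2$, the first factor being $[H,H]$. Let $\Gamma$ be its subgroup generated by $(1,1)$ and $(0,\sqrt2)$, and let $G:=(H\times\R)/\Gamma$. Then $\Lambda=\Z+\sqrt2\,\Z$ lies in a line, and $\Obs(G,\R)\cong\R$.

\subsection{Banach spaces}

A real Banach space $X$ is a \emph{$K$-space} if every exact sequence $0\to\R\to E\to X\to0$ of complete metrizable topological vector spaces and continuous linear maps splits. The spaces $\ell_p$ for $1<p<\infty$ are $K$-spaces \cite{Kal}, and so is $c_0$ \cite{KR}. The space $\ell_1$ is not \cite{Kal,Rib}.

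\begin{proposition}\label{Proposition:K-space}
Let $X$ be a separable real Banach space. Then $\Obs(X,\R)=0$ if and only if $X$ is a $K$-space.
\end{proposition}

\begin{proof}
Since $\R$ is divisible, $\Obs(X,\R)$ consists of the classes of all abelian Polish extensions of $X$ by $\R$. Every sequence as in the definition of a $K$-space is such an extension. Conversely, by a theorem of Cabello S\'anchez \cite{CS}, every extension of a quasi-Banach space by a Banach space in the category of abelian topological groups is a topological vector space. It remains to recall that continuous homomorphisms between real topological vector spaces are linear.
\end{proof}

\section{Differences of higher order}\label{Section:higher}

In this section $G$ is a locally compact abelian Polish group, and functions are real-valued. A \emph{generalized polynomial} of degree at most $n$ is the sum of a constant and of functions $x\mapsto S_k(x,\ldots,x)$ for $1\leq k\leq n$, where $S_k:G^k\to\R$ is symmetric and additive in each variable. We extend Theorem \ref{Theorem:line} to iterated differences, with generalized polynomials in place of additive functions. For continuous functions, results of this kind go back to \cite{dB51,Kem}.

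\subsection{Additive functions}

Let $M$ be the real vector space $G\otimes_\Z\R$. We identify additive functions on $G$ with linear functionals on $M$, and multiadditive functions with multilinear forms. Let $K\subseteq M$ be the intersection of the kernels of the continuous additive functions. We will use the elementary fact that an additive function that is bounded on a nonempty open set is continuous.

\begin{lemma}\label{Lemma:K}
We have the following:
\begin{enumerate}
\item an additive function is continuous if and only if it vanishes on $K$;
\item if $\kappa\in K$, $U\subseteq G$ is nonempty and open, and $\eta>0$, then $\kappa$ is a finite sum $\sum_ix_i\otimes r_i$ with $x_i\in U$ and $\sum_i|r_i|\leq\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\R^d\times C$ be an open subgroup of $G$ with $C$ compact, and let $e_1,\ldots,e_d$ be the standard basis of $\R^d$. For $x=(t_1,\ldots,t_d,c)$ in this subgroup, the element $x\otimes1-\sum_ie_i\otimes t_i$ belongs to $K$. So an additive function $a$ vanishing on $K$ satisfies $a(x)=\sum_it_ia(e_i)$, and is continuous. The converse holds by the definition of $K$.

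(2) Let $B$ be the absolutely convex hull of $U\otimes1$. Suppose that $\kappa\notin\eta B$. Then either $\kappa$ is not in the span of $B$, or the Minkowski functional of $B$ is positive at $\kappa$. In both cases, the Hahn--Banach Theorem gives a linear functional on $M$ that is bounded on $B$ and nonzero at $\kappa$. It is a continuous additive function on $G$, contradicting $\kappa\in K$.
\end{proof}

\begin{lemma}\label{Lemma:biadditive}
Let $\Omega:G\times G\to\R$ be biadditive. Suppose that
\[
\Omega(x,y)=u_y(x)+v_x(y),
\]
where all the functions $u_y$ and $v_x$ are of Baire class one. Then $\Omega$ vanishes on $K\times K$.
\end{lemma}

\begin{proof}
Fix $\kappa\in K$. It suffices to prove that the additive function $a:=\Omega(\kappa,\cdot)$ is continuous. Fix a countable basis of nonempty open sets of $G$. For a basic set $U$ and an integer $m\geq1$, let
\[
Y(U,m):=\{y\in G:|u_y(x)|\leq m\text{ for all }x\in U\}.
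\]
Every $u_y$ has a dense set of points of continuity. So, for every basic $U$ and every $m$, the countably many sets $Y(U',m')$ with $U'\subseteq U$ and $m'\geq m$ cover $G$. Each of them contains $Y(U,m)$.

Moreover, on each $Y(U,m)$ the function $a$ is within $1$ of a function of Baire class one on $G$. Indeed, by Lemma \ref{Lemma:K}(2) we can write $\kappa=\sum_ix_i\otimes r_i$ with $x_i\in U$ and $\sum_i|r_i|\leq1/m$. Setting $v:=\sum_ir_iv_{x_i}$, for $y\in Y(U,m)$ we get
\[
|a(y)-v(y)|=\Bigl|\sum_ir_iu_y(x_i)\Bigr|\leq1.
\]

Choose $U$ and $m$ such that $Y:=Y(U,m)$ is nonmeager. The union of the basic sets in which $Y$ is meager cannot be dense. Hence there is a nonempty open set $O$ such that $Y$ is nonmeager in every nonempty open subset of $O$. The function $v$ associated with $Y$ has a point of continuity in $O$. After shrinking $O$, we may therefore assume that $|a|\leq c$ on $Y\cap O$, for some constant $c$.

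Let $t\in O-O$. The set $Z:=O\cap((Y\cap O)+t)$ is nonmeager, because $Z-t=Y\cap O\cap(O-t)$. So there are $U'\subseteq U$ and $m'\geq m$ such that $Z\cap Y(U',m')$ is nonmeager. Let $v'$ be a function of Baire class one that is within $1$ of $a$ on $Y(U',m')$, and hence on $Y$. Then $|v'|\leq c+1$ on $Y\cap O$, which is dense in $O$. By Corollary \ref{Corollary:dense}, $|v'|\leq c+1$ on a comeager subset of $O$, and in particular at some $y\in Z\cap Y(U',m')$. Thus $|a(y)|\leq c+2$. As $y-t\in Y\cap O$, we conclude that
\[
|a(t)|\leq|a(y)|+|a(y-t)|\leq2c+2.
\]
So $a$ is bounded on $O-O$, and is continuous.
\end{proof}

\subsection{Generalized polynomials}

\begin{theorem}\label{Theorem:higher}
Let $G$ be a locally compact abelian Polish group, $n\geq1$, and $f:G\to\R$. Suppose that $\Delta_{h_1}\cdots\Delta_{h_n}f$ is of Baire class one for all $h_1,\ldots,h_n\in G$. Then $f$ is the sum of a function of Baire class one and a generalized polynomial of degree at most $n$.
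\end{theorem}

\begin{proof}
The case $n=1$ is contained in Theorem \ref{Theorem:summary}(3). It allows us to define a linear map $\rho$ from $\D_1(G,\R)$ to the algebraic dual of $K$ by
\[
\rho(g+a):=a|_K\qquad(g\text{ of Baire class one},\ a\text{ additive}).
\]
This is well defined, since an additive function of Baire class one is continuous. By Lemma \ref{Lemma:K}(1), the kernel of $\rho$ is $\B_1(G,\R)$.

Let $n\geq2$, and assume the theorem for $n-1$. For $h_2,\ldots,h_n\in G$, the function $\Delta_{h_2}\cdots\Delta_{h_n}f$ belongs to $\D_1(G,\R)$. For $\kappa\in K$, define
\[
\beta(\kappa;h_2,\ldots,h_n):=\rho(\Delta_{h_2}\cdots\Delta_{h_n}f)(\kappa).
\]
This is symmetric in $h_2,\ldots,h_n$. It is additive in each of these variables, because $\Delta_{h+h'}=\Delta_h+\Delta_{h'}+\Delta_h\Delta_{h'}$ and $\rho$ annihilates the differences of $f$ of order $n$. We regard $\beta$ as a multilinear form on $K\times M^{n-1}$.

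We claim that, for $\kappa,\kappa'\in K$ and $h_3,\ldots,h_n\in M$,
\begin{equation}\label{Equation:symmetric}
\beta(\kappa;\kappa',h_3,\ldots,h_n)=\beta(\kappa';\kappa,h_3,\ldots,h_n).
\end{equation}
By linearity we may assume that $h_3,\ldots,h_n\in G$. Put $F:=\Delta_{h_3}\cdots\Delta_{h_n}f$, so that $F=f$ when $n=2$. Choose a linear projection $\Pi:M\to K$, and set
\[
b(x,y):=\beta(\Pi x;y,h_3,\ldots,h_n).
\]
For $y\in G$, the function $g_y:=\Delta_yF-b(\cdot,y)$ is in the kernel of $\rho$, and so it is of Baire class one. The expression
\[
\Delta_yF(x)-\Delta_yF(0)=b(x,y)+g_y(x)-g_y(0)
\]
is symmetric in $x,y\in G$. Therefore
\[
b(x,y)-b(y,x)=\bigl(g_y(0)-g_y(x)\bigr)+\bigl(g_x(y)-g_x(0)\bigr).
\]
By Lemma \ref{Lemma:biadditive}, the left-hand side vanishes on $K\times K$. This is \eqref{Equation:symmetric}.

Extend a basis of $K$ to a basis of $M$, and define an $n$-linear form $S$ on $M$ by its values on tuples of basis vectors, as follows. If no entry of the tuple lies in $K$, the value is $0$. Otherwise, move an entry lying in $K$ to the first position and apply $\beta$. By \eqref{Equation:symmetric} and the symmetry of $\beta$ in its last $n-1$ variables, the result does not depend on the choice of that entry. So $S$ is symmetric, and it agrees with $\beta$ on $K\times M^{n-1}$.

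Let $p(x):=S(x,\ldots,x)/n!$. Then $\Delta_{h_2}\cdots\Delta_{h_n}p$ differs from $S(\cdot,h_2,\ldots,h_n)$ by a constant. Hence
\[
\rho\bigl(\Delta_{h_2}\cdots\Delta_{h_n}(f-p)\bigr)=0
\]
for all $h_2,\ldots,h_n\in G$. Thus all the differences of $f-p$ of order $n-1$ are of Baire class one, and the inductive hypothesis applies to $f-p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKW} M. Balcerzak, E. Kotlicka, and W. Wojdowski, \emph{Difference functions for functions with the Baire property}, Aequationes Math. \textbf{57} (1999), 278--287.

\bibitem{dB51} N. G. de Bruijn, \emph{Functions whose differences belong to a given class}, Nieuw Arch. Wiskunde (2) \textbf{23} (1951), 194--218.

\bibitem{dB52} N. G. de Bruijn, \emph{A difference property for Riemann integrable functions and for some similar classes of functions}, Indag. Math. \textbf{14} (1952), 145--151.

\bibitem{CS} F. Cabello S\'anchez, \emph{Quasi-homomorphisms}, Fund. Math. \textbf{178} (2003), 255--270.

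\bibitem{Car} F. W. Carroll, \emph{Difference properties for continuity and Riemann integrability on locally compact groups}, Trans. Amer. Math. Soc. \textbf{102} (1962), 284--292.

\bibitem{FR} R. Filip\'ow and I. Rec{\l}aw, \emph{On the difference property of Borel measurable and $(s)$-measurable functions}, Acta Math. Hungar. \textbf{96} (2002), 21--25.

\bibitem{FM} H. Fujita and T. M\'atrai, \emph{On the difference property of Borel measurable functions}, Fund. Math. \textbf{208} (2010), 57--73.

\bibitem{HR} E. Hewitt and K. A. Ross, \emph{Abstract harmonic analysis. Vol. I}, second ed., Springer, 1979.

\bibitem{Kal} N. J. Kalton, \emph{The three space problem for locally bounded $F$-spaces}, Compositio Math. \textbf{37} (1978), 243--276.

\bibitem{KR} N. J. Kalton and J. W. Roberts, \emph{Uniformly exhaustive submeasures and nearly additive set functions}, Trans. Amer. Math. Soc. \textbf{278} (1983), 803--816.

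\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer, 1995.

\bibitem{KL} A. S. Kechris and A. Louveau, \emph{A classification of Baire class 1 functions}, Trans. Amer. Math. Soc. \textbf{318} (1990), 209--236.

\bibitem{Kem} J. H. B. Kemperman, \emph{A general functional equation}, Trans. Amer. Math. Soc. \textbf{86} (1957), 28--56.

\bibitem{KRN} K. Kuratowski and C. Ryll-Nardzewski, \emph{A general theorem on selectors}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{13} (1965), 397--403.

\bibitem{Lac80} M. Laczkovich, \emph{Functions with measurable differences}, Acta Math. Acad. Sci. Hungar. \textbf{35} (1980), 217--235.

\bibitem{Lac99} M. Laczkovich, \emph{Two constructions of Sierpi\'nski and some cardinal invariants of ideals}, Real Anal. Exchange \textbf{24} (1998/99), 663--676.

\bibitem{Lac02} M. Laczkovich, \emph{The difference property}, Paul Erd\H{o}s and his mathematics I, Bolyai Soc. Math. Stud., vol. 11, 2002, 363--410.

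\bibitem{Lup} M. Lupini, \emph{Applications of Borel-definable homological algebra to locally compact groups}, arXiv preprint, 2025.

\bibitem{Mat} T. M\'atrai, \emph{Weak difference property of functions with the Baire property}, Fund. Math. \textbf{177} (2003), 1--17.

\bibitem{Mic} E. Michael, \emph{Convex structures and continuous selections}, Canad. J. Math. \textbf{11} (1959), 556--575.

\bibitem{Moo} C. C. Moore, \emph{Group extensions and cohomology for locally compact groups. III}, Trans. Amer. Math. Soc. \textbf{221} (1976), 1--33.

\bibitem{Mos} M. Moskowitz, \emph{Homological algebra in locally compact abelian groups}, Trans. Amer. Math. Soc. \textbf{127} (1967), 361--404.

\bibitem{Rib} M. Ribe, \emph{Examples for the nonlocally convex three space problem}, Proc. Amer. Math. Soc. \textbf{73} (1979), 351--355.

\bibitem{Sie} W. Sierpi\'nski, \emph{Sur les translations des ensembles lin\'eaires}, Fund. Math. \textbf{19} (1932), 22--28.

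\bibitem{Var} V. S. Varadarajan, \emph{Lie groups, Lie algebras, and their representations}, Graduate Texts in Mathematics, vol. 102, Springer, 1984.

\end{thebibliography}

\end{document}
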